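# On Parallel Composition and the Limits of Effect Handlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the algebraic theory of effects, a handler is a homomorphism from a free algebra to another algebra of the same theory. Plotkin and Pretnar, and van Glabbeek and Plotkin, left open whether parallel composition can be defined from handlers. We show that for CSP, with its usual constructors, it cannot. No simply typed program built from such handlers, at whatever types, defines a polymorphic parallel operator that distributes over internal choice and has returned values as units. The reason is logical. On suitable inputs handlers can be eliminated in favour of first-order formulas, whereas the two laws force parallel composition to be a Henkin quantifier. The answer depends on the constructors: with deterministic external choice and divergence, the polymorphic concurrency, interleaving and external choice operators are all definable from ordinary unary handlers.

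## 1 Introduction

The algebraic theory of effects separates *constructors*, the operations of an equational theory, from *deconstructors*, which inspect computations. Plotkin and Pretnar [23, 24] model the latter by *handlers*. A handler interprets the constructors on some type. It is *correct* if the interpretation satisfies the equations, and it then induces a homomorphism from the free algebra. Exception handling, relabelling and restriction all arise in this way. Parallel composition was left as a main open problem.

Van Glabbeek and Plotkin [10] studied the problem for Hoare's CSP. Their first theory, $\mathrm{CSP}(\Box)$, has deadlock, action prefix, and internal and external choice as constructors. They showed that over this theory the parallel operators have no direct homomorphic definition, but could not exclude an indirect one, combining several homomorphisms. They then passed to a theory $\mathrm{CSP}(|,\Omega)$ of deterministic external choice and divergence. To combine CSP with functional programming they gave polymorphic parallel operators, of type $TX\times TY\to T(X\times Y)$, on its free algebras. For these too they found no homomorphic account.

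We settle the question of polymorphic definability for both theories. For $\mathrm{CSP}(\Box)$ the answer is negative. Handlers may be nested, may have parameters, and may have carriers of any simple type. Arbitrary functions on auxiliary data, even noncomputable ones, may be used. Nonetheless no definable operator on computations with results of an abstract type both distributes over internal choice and has returned values as units. For $\mathrm{CSP}(|,\Omega)$ the answer is positive.

A small example shows the source of the difficulty. Suppose $P$ offers an external choice of the results $x$ and $x'$, while $Q$ chooses internally between $y$ and $y'$. Running $P$ and then $Q$ gives
$$((x,y)\sqcap(x,y'))\ \Box\ ((x',y)\sqcap(x',y')),$$
where the choice made by $Q$ can depend on the result of $P$. Running them in parallel gives
$$((x,y)\,\Box\,(x',y))\ \sqcap\ ((x,y')\,\Box\,(x',y')),$$
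where it cannot. Now read internal choice as $\exists$ and external choice as $\forall$. Sequencing nests quantifiers, and parallel composition places them side by side, as in Henkin's branching quantifier [12]. Our main task is to show that correct handlers can only nest them. We do so by exploiting the fact that a correct handler satisfies the equations on all of its carrier, including elements that no program constructs.

Most work on programming concurrency with handlers does without equations. Shallow handlers [13, 16] and multihandlers [20] express pipes in that setting, and Kidney and Wu [17] model CCS using hyperfunctions. Lukšič and Pretnar [21] let the equations vary within a program, and Kammar et al. [15] take thread creation as a constructor. None of these approaches bounds what correct handlers for a fixed theory can define. Nearer to our question is work on structural recursion over finite sets, where the combining operation must be a semilattice [5, 25]. The strength of branching quantifiers is well known [3, 4, 11], and Abramsky [1] has related them to parallel composition of games. Our tools are logical relations [8, 14] and renaming sets [7, 9]. The rigidity and elimination results below are, to our knowledge, new.

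Section 2 presents the theory and the handler calculus, and Section 3 constructs two models of the calculus. In Section 4 we use them to analyse definable semilattice operations at all types. This leads, in Section 5, to the elimination result, Theorem 5.3. The undefinability of parallel composition is Theorem 6.2, and the positive result is Theorem 7.3. Section 8 discusses their scope. As in [10], we work with sets and do not treat general recursion.

## 2 Technical preliminaries

### 2.1 The theory and its free algebras

Fix a set $A$ of actions. The theory $\mathrm{CSP}(\Box)$ [6, 10] has a constant $\mathtt{Stop}$, unary operations $a\to-$ for $a\in A$, and binary operations $\sqcap$ and $\Box$. Its axioms say that $\sqcap$ and $\Box$ are semilattice operations, each distributing over the other, that $\mathtt{Stop}$ is a unit for $\Box$, and that
$$a\to(x\sqcap y)\;=\;(a\to x)\sqcap(a\to y)\;=\;(a\to x)\,\Box\,(a\to y).$$
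One consequence [10, equation (1)] is
$$x\sqcap(y\,\Box\,z)=x\sqcap(y\,\Box\,z)\sqcap(x\,\Box\,y).\tag{1}$$

Let $T$ be the free algebra monad, with unit $\eta$. Each axiom has the same variables on both sides. So each $u\in TX$ has a well-defined finite set $|u|\subseteq X$ of *leaves*, and $|Tf(u)|=f|u|$. For $Z\subseteq X$ we identify $TZ$ with the set of elements whose leaves lie in $Z$. For finite $L\subseteq X$ we write $\Box L$ for $\Box_{x\in L}\,\eta x$.

The truth values form an algebra in which $\sqcap$ is disjunction, $\Box$ is conjunction, and $\mathtt{Stop}$ and all prefixed terms are true. For $R\subseteq X$ we write $R\models u$ if $u$ is true when exactly the generators in $R$ are. This is monotone in $R$, depends only on $R\cap|u|$, and holds if $|u|\subseteq R$. Also, $R\models Tf(u)$ iff $f^{-1}R\models u$.

**Lemma 2.1.** *Two prefix-free elements of $TX$ are equal if they have the same leaves and are satisfied by the same sets.*

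*Proof.* By distributivity, a prefix-free $u$ is $\bigsqcap_{L\in\mathcal L}\Box L$ for some finite nonempty $\mathcal L$. By (1) we may close $\mathcal L$ under adding leaves of $u$ to its members. Then $\mathcal L=\{L\subseteq|u| : L\models u\}$. ∎

The *head* $\mathrm{hd}(u)\in T(X+A)$ is obtained by replacing each outermost prefixed subterm $a\to t$ of $u$ by $\eta a$. If $a$ is a leaf of the head, the *derivative* $u/a\in TX$ is the internal choice of all the corresponding $t$. Each axiom preserves heads and derivatives, so they are well defined, and they are natural in $X$.

Iterating derivatives gives $u/w$ for $w$ in a finite subset of $A^*$, the *traces* of $u$. Note that $u$ and $Tf(u)$ have the same traces. We put $|u|_w=X\cap|\mathrm{hd}(u/w)|$.

**Lemma 2.2.** $u=\mathrm{hd}(u)[a\mapsto(a\to u/a)]$.

*Proof.* Fix $a$. Replace the outermost prefixed subterms of $u$ by distinct variables, using $y_1,\dots,y_k$ for those that begin with $a$, and call the result $t$. Obtain $t_\sqcap$ from $t$ by replacing every $y_i$ by $y_1\sqcap\dots\sqcap y_k$, and obtain $t_\Box$ similarly. Write $x\sqsubseteq y$ for $x\sqcap y=x$. Lemma 2.1 gives $t_\sqcap\sqsubseteq t\sqsubseteq t_\Box$. When the prefixed subterms are put back, both combinations of the $y_i$ become $a\to u/a$, so the three terms become equal. Repeat for each $a$. ∎

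**Parallel operators.** The concurrency operator of CSP extends to a map $TX\times TY\to T(X\times Y)$, in which the two processes return their results together:
$$u\parallel u'=\bigsqcap_{L,L'}\Big(\Box_{a\in L\cap L'\cap A}\;a\to(u/a\parallel u'/a)\Big)\ \Box\ \Big(\Box\big((L\cap X)\times(L'\cap Y)\big)\Big).$$
Here $L$ ranges over the subsets of $|\mathrm{hd}(u)|$ satisfying $\mathrm{hd}(u)$, and $L'$ likewise for $u'$.

Our theorem does not depend on this particular definition. A *choice term* is an element built from returned values $\eta x$ by $\sqcap$ and $\Box$. We call $\otimes:TX\times TY\to T(X\times Y)$ a *parallel operator* if, for all choice terms,
$$(P\sqcap P')\otimes Q=(P\otimes Q)\sqcap(P'\otimes Q),\qquad P\otimes(Q\sqcap Q')=(P\otimes Q)\sqcap(P\otimes Q'),\tag{D}$$
$$\eta x\otimes Q=T(x,-)(Q),\qquad P\otimes\eta y=T(-,y)(P).\tag{U}$$
Lemma 2.1 shows that $\parallel$ is one. The laws do not mention actions, so they apply equally to interleaving and to partial synchronisation.

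### 2.2 A calculus of handlers

The types are
$$\sigma::=\alpha\mid 1\mid\sigma\times\sigma\mid\textstyle\sum_{i\in I}\sigma_i\mid\sigma\to\sigma\mid T\sigma .$$
Here $\alpha$ is an abstract type of results, with no operations, and $I$ is any set. Types and terms are well-founded trees, and contexts are finite. The terms are those of the simply typed $\lambda$-calculus with products and sums, together with $\eta M$, the constructors at each type $T\sigma$, and
$$\frac{\Gamma\vdash M:T\sigma\qquad\Gamma\vdash H_{\mathrm{op}}:\gamma^n\to\gamma\ \ (\text{each }n\text{-ary constructor op})\qquad\Gamma,x:\sigma\vdash N:\gamma}{\Gamma\vdash\mathtt{handle}\ M\ \mathtt{with}\ H\ \mathtt{to}\ x.\,N:\gamma}$$

Consider sets $\mathcal D(\sigma)$ such that $\mathcal D(\alpha)$ is countably infinite, products, sums and $T$ have their standard meanings, and $\mathcal D(\sigma\to\tau)$ is some set of functions $\mathcal D(\sigma)\to\mathcal D(\tau)$. A term is *interpretable* in $\mathcal D$ if its subterms are and, in every environment:

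- if it is an abstraction, the function it defines lies in $\mathcal D(\sigma\to\tau)$;
- if it is a handling term, the clauses $H_{\mathrm{op}}$ satisfy the axioms on $\mathcal D(\gamma)$.

A handling term then denotes the value at $M$ of the homomorphism extending $x\mapsto N$.

We call $\mathcal D$ a *frame* if all handler-free terms are interpretable in it. It is *full* if its function spaces contain all functions; full frames are all isomorphic. A term is *correct* if it is interpretable in a full frame, and a handler is correct if it occurs in a correct term. Correct terms are closed under substitution. A *model* is a frame in which all correct terms are interpretable.

The recursion-free calculus of [24], over $\mathrm{CSP}(\Box)$, translates into ours. One erases thunks and interprets constructors pointwise at computation types. Sequencing is handling with the standard constructors as clauses. A base type other than $\alpha$ becomes $\sum_{i\in I}1$, and any function between such types is definable by cases. So is primitive recursion on the natural numbers, at every type. Note that we ask for correctness at only one infinite instance of $\alpha$, which any polymorphic definition would supply.

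Given frames $\mathcal D$ and $\mathcal D'$, a relation between $\mathcal D(\alpha)$ and $\mathcal D'(\alpha)$ extends to a *logical relation* $\sim$ in the usual way. At $T\sigma$ we take the subalgebra generated by the pairs $(\eta d,\eta d')$ with $d\sim d'$. The next lemma is standard; its second part follows Friedman [8].

**Lemma 2.3.**

1. *A term interpretable in both frames sends related environments to related values.*
2. *Suppose $\sim$ is a partial surjection from $\mathcal D$ to $\mathcal D'$ at $\alpha$. If $\mathcal D$ is full, or if $\sim$ is surjective at every type, then $\sim$ is a partial surjection at every type.*

*Proof.* Part 1 is an induction on terms. For handling, use an inner induction on the generation of $\sim$ at $T\sigma$.

Part 2 is an induction on types. If $\sim$ is a partial surjection $q$ at $\sigma$, then at $T\sigma$ it is $Tq$, with domain $T(\mathrm{dom}\,q)$. It is single-valued at $\sigma\to\tau$ because it is surjective at $\sigma$ and single-valued at $\tau$.

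If $\mathcal D$ is full, we obtain a preimage of $f\in\mathcal D'(\sigma\to\tau)$ by choosing a preimage of $f(qd)$ for each $d\in\mathrm{dom}\,q$, and arbitrary values elsewhere. Such values exist when needed because all frames have the same empty types. Indeed, by induction on $\sigma$, either $\sigma$ or $\sigma\to0$ has a handler-free term in the context $x:\alpha$, where $0$ is the empty sum. ∎

## 3 Two models

The first model contains only definable elements. The second has further elements with which to test handlers. Fix disjoint countably infinite sets $\mathsf{At}$ of *atoms* and $\mathsf{Nm}$ of *names*. An element of a model is *definable* if it is the value of a correct term whose free variables all have type $\alpha$ and are assigned atoms.

**Lemma 3.1.** *There is a model $\mathcal E$ with $\mathcal E(\alpha)=\mathsf{At}$ in which every element is definable. It agrees with the full frame over $\mathsf{At}$ on terms whose context and type contain no function types.*

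*Proof.* Let $\mathcal S$ be that full frame. By induction on types we define $\mathcal E(\sigma)$, together with a partial surjection $q:\mathcal S(\sigma)\rightharpoonup\mathcal E(\sigma)$ whose domain consists of definable elements. At $\alpha$ take the identity, and at products, sums and $T$ take the induced map. Let $\mathcal E(\sigma\to\tau)$ consist of those functions $f$ for which some definable $F$ satisfies $q(Fd)=f(qd)$ for all $d\in\mathrm{dom}\,q$. For each such $F$ put $qF=f$.

By induction, each correct $M$ is interpretable in $\mathcal E$, with $q([\![M]\!]\rho)=[\![M]\!](q\rho)$ whenever $q\rho$ is defined. For abstractions, $[\![M]\!]\rho$ is definable because $\rho$ is. For handlers, $q$ exhibits the algebra on $\mathcal E(\gamma)$ as a quotient of a subalgebra of the one on $\mathcal S(\gamma)$, so the axioms hold. Finally, $q$ is the identity at types containing no function type. ∎

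Let $\mathsf M$ be the monoid of all functions $\mathsf{Nm}\to\mathsf{Nm}$, which we call *renamings*. A set $S$ of names *supports* an element $x$ of an $\mathsf M$-set if $sx$ depends only on the restriction of $s$ to $S$. A *renaming set* [7, 9] is an $\mathsf M$-set in which each element has a finite support.

Supports are closed under binary intersection, so each $x$ has a least support, $\mathrm{supp}\,x$. Equivariant maps do not enlarge supports, and $\mathrm{supp}(sx)\subseteq s(\mathrm{supp}\,x)$. It follows that, for any $c'\ne c$, we have $c\in\mathrm{supp}\,x$ iff $[c'/c]x\ne x$.

Renaming sets form a cartesian closed category, with finite products and all sums computed as for sets. The exponential $Y^X$ consists of the finitely supported equivariant maps $F:\mathsf M\times X\to Y$. The action is $(sF)(r,x)=F(rs,x)$, and application is $Fx=F(\mathrm{id},x)$.

If $S$ is any finite support of $F$, then
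$$F\text{ is determined by the values }Fx\text{ with }S\cap\mathrm{supp}\,x=\emptyset.\tag{2}$$
To see this, given $r$ and $x$, take a permuted copy $x'$ of $x$ whose support avoids $S$. Take $r'$ agreeing with $r$ on $S$, with $r'x'=x$. Then $F(r,x)=r'(Fx')$.

We may therefore regard exponentials as sets of functions. This gives a frame $\mathcal R$ with $\mathcal R(\alpha)=\mathsf{At}+\mathsf{Nm}$, where renamings fix atoms, and act on $T\mathcal R(\sigma)$ through the leaves.

Call a renaming set *relevant* if $\mathrm{supp}(sx)=s(\mathrm{supp}\,x)$ for all $s$ and $x$ (compare [18]). In a relevant set, identifying names never makes them disappear.

**Lemma 3.2.** *The frame $\mathcal R$ is a model, correct terms denote equivariant maps, and every $\mathcal R(\sigma)$ is relevant.*

*Proof.* The first two claims are proved together by induction on terms, and only handling needs comment. Apply Lemma 2.3 to $\mathcal R$ and the full frame over $\mathsf{At}+\mathsf{Nm}$. In each environment, the algebra on $\mathcal R(\gamma)$ is a quotient of a subalgebra of one satisfying the axioms, so it satisfies them too. Equivariance follows by induction on a term representing the element handled.

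Relevance is proved by induction on types. It is clear for $\alpha$, products and sums.

For $T\sigma$ it suffices to show that $\mathrm{supp}\,u$ is the union of the supports of the leaves of $u$. That union certainly supports $u$. Suppose $c$ lies in the support of a leaf $x$ but not in that of $u$. Then $[c'/c]x$ is a leaf of $u$ for every $c'$, and has $c'$ in its support. This is impossible, as there are only finitely many leaves.

For $\sigma\to\tau$, let $c\in\mathrm{supp}\,F$, let $s$ be a renaming, and pick $c'\ne c$. By (2) there is an $x$ whose support avoids $\mathrm{supp}\,F\cup s(\mathrm{supp}\,F)\cup\{c'\}$, such that
$$Fx\ne([c'/c]F)x=[c'/c](Fx).$$
So $c\in\mathrm{supp}(Fx)$. Let $s'$ agree with $s$ on $\mathrm{supp}\,F$ and fix $\mathrm{supp}\,x$. By relevance at $\tau$, the name $s(c)$ is in the support of $s'(Fx)=(sF)x$. It is not in the support of $x$, so it is in that of $sF$. ∎

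**Read-back.** Any map $\pi:\mathsf{Nm}\to\mathsf{At}$, extended by the identity on atoms, induces a logical relation from $\mathcal R$ to $\mathcal E$. For each $e\in\mathcal E(\sigma)$ choose a definition and evaluate it in $\mathcal R$. This gives a *lift* $\tilde e$, which has empty support and is related to $e$ whatever $\pi$ may be. By Lemma 2.3 the relation is therefore a partial function at every type. We write it as $\pi$ and call it *read-back*. It commutes with application and with the denotations of correct terms.

## 4 The rigidity of correct handlers

We now study the joins $k(v_1)\vee\dots\vee k(v_n)$, where $\vee$ is a choice clause of a correct handler. We show that such a join cannot merge results that come from different arguments. We also show that each observation of it is determined by boundedly many of the arguments.

A *path* from $\gamma$ to $\delta$ is a finite, well-typed sequence of steps. Each step is a projection, application to a given element, or the removal of a given injection $\mathrm{in}_i$. We write $g@p$ for the result of following $p$ from $g$. It is undefined if the wrong injection is met.

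Throughout this section we fix a path $p$ from $\gamma$ to $\delta$ in $\mathcal E$. Let $\tilde p$ be the path in $\mathcal R$ obtained by lifting its arguments. Renaming and read-back both commute with following the path, and both preserve and reflect definedness.

In $\mathcal R$ one can overwrite the value found at the end of the path.

**Lemma 4.1.** *There is an equivariant map $(g,u)\mapsto g[u]$, from $\mathcal R(\gamma)\times\mathcal R(\delta)$ to $\mathcal R(\gamma)$, such that, whenever $g@\tilde p$ is defined:*

1. *$g[u]@\tilde p=u$;*
2. *if $\pi g=g'$ and $\pi u=g'@p$, then $\pi(g[u])=g'$.*

*Proof.* We use induction on $p$. For the empty path put $g[u]=u$. For a projection, change only the component selected. For the removal of $\mathrm{in}_i$, act under $\mathrm{in}_i$ and leave the other summands alone. For application to $e$, put
$$g[u]=\lambda x.\ \text{if }x=\tilde e\text{ then }(gx)[u]\text{ else }gx .$$
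The test is invariant under renaming. Indeed $s\tilde e=\tilde e$; and if $sx=\tilde e$ then $x$ has empty support by relevance, so $x=sx=\tilde e$. We have thus curried an equivariant map, and $g[u]$ lies in $\mathcal R$.

For part 2 in this case, suppose $\pi x=x'$. If $x=\tilde e$ then $x'=e$, and the induction hypothesis applies. Otherwise $\pi(g[u]x)=\pi(gx)=g'x'$. ∎

Next fix an operation $\vee$ on $\mathcal E(\gamma)$ that is the $\sqcap$-clause or the $\Box$-clause of a correct handler in some environment. Lifting the environment gives an equivariant semilattice operation on the whole of $\mathcal R(\gamma)$. We also write it as $\vee$; it commutes with read-back.

Fix also $k\in\mathcal E(\alpha\to\gamma)$. For a finite nonempty set $S$ of atoms put $k_S=\bigvee_{v\in S}k(v)$.

**Lemma 4.2.** *If $k(v_0)@p$ is defined for some atom $v_0$, then every $k_S@p$ is defined, and $\delta\neq\alpha$.*

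*Proof.* For any name $z$, the element $\tilde k(z)$ reads back to $k(v_0)$ under a suitable $\pi$, so $\tilde k(z)@\tilde p$ is defined. Choose distinct names $z_v$ for $v\in S$. By idempotence, $\bigvee_v\tilde k(z_v)$ can be renamed to $\tilde k(z)$. It also reads back to $k_S$. So $k_S@p$ is defined.

Suppose $\delta=\alpha$, and take distinct names $z,c,c'$. The element $(\tilde k(z)[c]\vee\tilde k(z)[c'])@\tilde p$ is sent to $c$ by $[c/c']$, so it is $c$ or $c'$. By commutativity it is also fixed by the transposition of $c$ and $c'$, a contradiction. ∎

The important case is $\delta=T\tau$. Suppose that, as $v$ ranges over a finite nonempty set $V$ of atoms, the computations $k(v)@p$ differ only in the atoms at their leaves. Precisely, suppose we have:

- a finite set $Y$, an element $t\in TY$, and a map $\ell:Y\to\{1,\dots,r\}$;
- functions $b_1,\dots,b_r\in\mathcal E(\alpha^d\to\tau)$;
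- tuples $\mathbf x(y,v)\in\mathsf{At}^d$, for $y\in Y$ and $v\in V$;

such that
$$k(v)@p=T\big(y\mapsto b_{\ell y}(\mathbf x(y,v))\big)(t)\qquad(v\in V).\tag{3}$$

**Proposition 4.3 (Rigidity).** *There are a finite set $Z$, maps $\beta_v:Y\to Z$ for $v\in V$, a map $b:Z\to\mathcal E(\tau)$, and elements $t_S\in TZ$ for $\emptyset\ne S\subseteq V$, such that:*

1. *$k_S@p=Tb(t_S)$;*
2. *$t_S$ has the same traces as $t$, and $|t_S|_w=\bigcup_{v\in S}\beta_v(|t|_w)$ for each trace $w$;*
3. *for each $\nu:Z\to\{0,1\}$, the element $T\nu(t_S)$ depends only on the set $\{\mathrm{tp}_\nu(v):v\in S\}$, where*
$$\mathrm{tp}_\nu(v)=T\big(y\mapsto(\ell y,\nu(\beta_vy))\big)(t).$$

*Proof.* Let $j$ range over $V\cup\{*\}$. Choose names $z_j$ and $d$-tuples of names $\mathbf c(y,j)$. Here and below, all chosen names are distinct. Put
$$\beta_j(y)=\tilde b_{\ell y}(\mathbf c(y,j)),\qquad g_j=\tilde k(z_j)[T\beta_j(t)],\qquad t_S=\Big(\bigvee_{v\in S}g_v\Big)@\tilde p .$$
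Let $Z=\{\beta_v(y):v\in V,\ y\in Y\}$. Take $\pi$ sending $z_v$ to $v$ and $\mathbf c(y,v)$ to $\mathbf x(y,v)$, and let $b$ be the restriction of read-back to $Z$.

By (3) and Lemma 4.1 we have $\pi g_v=k(v)$. Hence $t_S$ is defined and $\pi t_S=k_S@p$. Part 1 will follow once we know that $t_S\in TZ$.

*Step 1: only the overwritten values matter.* Let $\kappa$ be the renaming that changes every index $v$ to $*$. It sends each $g_v$ to $g_*$, so by idempotence
$$\kappa t_S=T\beta_*(t).\tag{4}$$
The support of the right side omits $z_*$. By relevance, that of $t_S$ omits every $z_v$. Renaming all the $z_v$ to $z_*$ therefore leaves $t_S$ unchanged, and
$$t_S=\Phi\{T\beta_v(t):v\in S\},\qquad\text{where}\quad\Phi U=\Big(\bigvee_{u\in U}\tilde k(z_*)[u]\Big)@\tilde p .$$
Here $\Phi$ is a partial function on finite nonempty subsets of $\mathcal R(T\tau)$, and $\Phi\{u\}=u$. All renamings $s$ used from now on fix $z_*$. For these we have $s(\Phi U)=\Phi(sU)$, each side being defined if the other is.

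*Step 2: leaves are not merged.* We double each leaf. For $\epsilon\in\{0,1\}$ choose tuples $\mathbf c(y,j,\epsilon)$, and extend $\kappa$ to them. Put
$$\beta_j^\epsilon(y)=\tilde b_{\ell y}(\mathbf c(y,j,\epsilon)),\qquad u_j=t[y\mapsto\eta\beta_j^0(y)\sqcap\eta\beta_j^1(y)],\qquad u=\Phi\{u_v:v\in S\}.$$
Then $u$ is defined and $\kappa u=u_*$.

Let $e$ be a leaf of $u$. Then $\kappa e=\beta_*^\epsilon(y)$ for some $y$ and $\epsilon$. The support of $e$ contains only $z_*$ and names occurring in the $u_v$. So, by relevance, it lies within the tuples $\mathbf c(y,v,\epsilon)$ with $v\in S$.

Suppose it meets two of these, with indices $v\ne v'$. Let $\theta$ exchange $\mathbf c(y,v,0)$ and $\mathbf c(y,v,1)$. As $\sqcap$ is commutative, $\theta$ fixes every $u_j$, and hence $u$. So $\kappa\theta e$ is a leaf of $u_*$. By relevance, its support meets both $\mathbf c(y,*,0)$ and $\mathbf c(y,*,1)$. No leaf of $u_*$ has such a support.

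The support of $e$ therefore lies within a single $\mathbf c(y,v,\epsilon)$ with $v\in S$. Changing the index $*$ back to $v$ then recovers $e$ from $\kappa e$, so $e=\beta_v^\epsilon(y)$. The renaming that forgets $\epsilon$ sends $u$ to $t_S$. Thus every leaf of $t_S$ is some $\beta_v(y)$ with $v\in S$, which proves part 1.

*Step 3: part 2.* By (4), $t_S$ has the traces of $t$, and $\kappa$ maps $|t_S|_w$ onto $\beta_*(|t|_w)$. By Step 2, each element of $|t_S|_w$ is recovered from its image by changing $*$ to some $v\in S$. So $|t_S|_w$ is contained in the stated union. Moreover, for each $y\in|t|_w$, it contains $\beta_v(y)$ for some $v\in S$. It then does so for all $v\in S$, because $t_S$ is invariant under permutations of the indices in $S$.

*Step 4: part 3.* Choose tuples $\mathbf c'(l,\epsilon)$ for $1\le l\le r$ and $\epsilon\in\{0,1\}$. Let $s$ send $\mathbf c(y,v)$ to $\mathbf c'(\ell y,\nu(\beta_vy))$. Then $s(T\beta_v(t))$ is the image of $\mathrm{tp}_\nu(v)$ under the map $(l,\epsilon)\mapsto\tilde b_l(\mathbf c'(l,\epsilon))$. By Step 1, $st_S$ depends only on $\{\mathrm{tp}_\nu(v):v\in S\}$.

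It remains to show that $\nu$ factors through the action of $s$ on $Z$. Suppose $se=se'$ with $e,e'\in Z$. If this element has nonempty support, that support lies within both a tuple $\mathbf c'(l,\nu e)$ and a tuple $\mathbf c'(l',\nu e')$, so $\nu e=\nu e'$. Otherwise $e$ and $e'$ have empty support by relevance, and $e=se=se'=e'$. ∎

## 5 Eliminating handlers

We now consider programs whose inputs are the internal choice and the external choice of all members of a finite set $V$. We describe their behaviour uniformly in $V$, using a logical predicate of varying arity in the style of [14].

For $m\ge1$, an *$m$-instance* is a tuple $(V,v_1,\dots,v_m)$, where $V$ is a finite set of atoms containing the $v_j$. An *$m$-family* of type $\sigma$ is a function from $m$-instances to $\mathcal E(\sigma)$. Operations on families are taken pointwise. Any map $\{1,\dots,m\}\to\{1,\dots,m'\}$ *reindexes* $m$-families to $m'$-families. If $g$ is an $(m+1)$-family of type $T\tau$, then $\bigsqcap_vg$ and $\Box_v\,g$ are the $m$-families obtained by letting its last argument range over $V$.

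A family is *uniform* if it is the denotation of a single correct term in the context
$$i:T\alpha,\quad e:T\alpha,\quad x_1:\alpha,\ \dots,\ x_m:\alpha,$$
under the assignment $i=\bigsqcap_{v\in V}\eta v$, $e=\Box V$, $x_j=v_j$.

The *elementary* families are defined by induction on types:

- At $\alpha$, they are the projections $v_j$.
- At $1$, every family is elementary. At a product, both components must be.
- At a sum, they are the families $\mathrm{in}_ig$, with $i$ fixed and $g$ elementary.
- At a function type, they are the uniform families all of whose reindexings send elementary families to elementary families.
- At $T\tau$, they form the least class that contains $\eta g$ for elementary $g$ and is closed under the constructors, $\bigsqcap_v$ and $\Box_v$.

So an elementary family of type $T\tau$ is given by a finite *formula*, with $\bigsqcap_v$ and $\Box_v$ as quantifiers. By induction, elementary families are closed under reindexing and are uniform; the two quantifiers are expressed by sequencing with $i$ and $e$.

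**Lemma 5.1.** *Let $g$ be elementary of type $T\tau$. Its traces do not depend on the instance, and $g/w$ is elementary for each trace $w$. If the families $g_a$ are elementary of type $T\tau$, so is $\mathrm{hd}(g)[a\mapsto g_a]$.*

*Proof.* We use induction on the formula. The initial actions of $g$ are those of the outermost prefixes in the formula. The derivative of either binary choice is the internal choice of those derivatives of its arguments that exist. The derivative of $\bigsqcap_vg$ or $\Box_v\,g$ is $\bigsqcap_v(g/a)$, and $(a\to g)/a=g$. This gives the first two claims, by induction on $w$.

For the last, the operation in question fixes $\mathtt{Stop}$ and returned values, sends $a\to g$ to $g_a$, and commutes with choices and quantifiers. ∎

**Lemma 5.2.** *Let $\vee$ be the $m$-family given by the $\sqcap$-clause or the $\Box$-clause of a correct handler on $\gamma$, in an environment of elementary $m$-families. Suppose $\vee$ is elementary. If $k$ is an elementary $(m+1)$-family of type $\gamma$, then $f=\bigvee_{v\in V}k(v)$ is elementary.*

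*Proof.* The family $f$ is uniform, being obtained by handling $i$ or $e$.

Consider a path $p$ from $\gamma$ to $\delta$, with elementary $m$-families as arguments, such that $k@p$ is everywhere defined. Then $k@p$ is elementary. At each instance, a term defining $k$ gives an element of $\mathcal E(\alpha\to\gamma)$, so $f@p$ is defined by Lemma 4.2. It is also uniform. To remove an injection, use case analysis, and in the other branches return the corresponding part of $k(v_1)$.

We prove that $f@p$ is elementary, by induction on $\delta$, for all $m$ and all such data at once. The empty path then gives the lemma.

The case $\delta=\alpha$ does not arise, by Lemma 4.2, and $\delta=1$ is trivial. For products, extend $p$ by each projection. For sums, extend it by removing the injection under which $k@p$ lies. For function types, reindex the data and extend $p$ by an arbitrary elementary argument.

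Now let $\delta=T\tau$. Take a formula $\varphi$ for $k@p$, and let $\eta b_1,\dots,\eta b_r$ be its occurrences of returned values.

Fix an instance. Let $Y$ be the set of pairs consisting of an index $l\le r$ and an assignment in $V$ to the variables bound above the $l$th occurrence. Let $\ell$ be the first projection. Expanding the quantifiers of $\varphi$ gives an element $t\in TY$. Each $b_l$ is uniform. Abstracting over the last argument of $k$ and the bound variables, and adding dummy arguments, turns it into an element of $\mathcal E(\alpha^d\to\tau)$. Then (3) holds, so Proposition 4.3 applies.

As $\mu$ ranges over all maps $Y\to\{0,1\}$, the number of elements $T(y\mapsto(\ell y,\mu y))(t)$ has a bound $n\geq1$ *depending only on $\varphi$*. This is an induction on $\varphi$. At a returned value take $2$. At a constructor take the product of the bounds for its arguments. At a quantifier whose body has bound $n'$ take $2^{n'}$, since all copies of the body have the same possible values and both choices are semilattice operations.

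Consider the $(m+2n)$-family
$$F(\vec y,\vec z)=\big(k(y_1)\vee\dots\vee k(y_n)\vee k(z_1)\vee\dots\vee k(z_n)\big)@p .$$
It is elementary, because $\vee$ is. We claim that, for each trace $w$,
$$\mathrm{hd}((f@p)/w)=\bigsqcap_{\vec y\in V^n}\ \Box_{\vec z\in V^n}\ \mathrm{hd}(F(\vec y,\vec z)/w).\tag{5}$$
By part 1 of Proposition 4.3 and naturality, it suffices to prove
$$\mathrm{hd}(t_V/w)=\bigsqcap_{\vec y}\ \Box_{\vec z}\ \mathrm{hd}(t_{\{\vec y,\vec z\}}/w).$$
We use Lemma 2.1. The two sides have the same leaves, by part 2 of the proposition.

Take $R\subseteq Z+A$, and let $\nu$ be the characteristic function of $R\cap Z$. Whether $R\models\mathrm{hd}(t_S/w)$ is determined by $T\nu(t_S)$ and $R\cap A$. There are at most $n$ values $\mathrm{tp}_\nu(v)$, so some tuple $\vec v\in V^n$ realises them all. By part 3, $T\nu(t_S)=T\nu(t_V)$ whenever $S$ contains $\vec v$.

If $R$ satisfies the left side, the choice $\vec y=\vec v$ shows that it satisfies the right. If it does not, then for every $\vec y$ the conjunct $\vec z=\vec v$ fails. This proves (5).

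By (5) and Lemma 2.2,
$$(f@p)/w=\bigsqcap_{\vec y}\ \Box_{\vec z}\ \mathrm{hd}(F/w)\big[a\mapsto(a\to(f@p)/wa)\big].$$
The traces of $f@p$ are those of $k@p$, a fixed finite set. Working down from the longest, Lemma 5.1 shows that each $(f@p)/w$ is elementary. In particular $f@p$ is. ∎

**Theorem 5.3.** *A family is uniform if, and only if, it is elementary.*

*Proof.* We have noted that elementary families are uniform. Conversely, the families assigned to $i$, $e$ and the $x_j$ are elementary. So it suffices to show that every correct term sends elementary environments to elementary families. We use induction on terms.

An abstraction gives a uniform family, by substitution, and it preserves elementary families by the induction hypothesis. In a case analysis the same branch is taken at every instance. The other cases, apart from handling, are immediate.

For $\mathtt{handle}\ M\ \mathtt{with}\ H\ \mathtt{to}\ x.\,N$, let $h$ be the family of homomorphisms, reindexed as needed. We show that $h(g)$ is elementary for every elementary $g$, by induction on a formula for $g$. For returned values use the hypothesis for $N$. For constructors use the hypothesis for the clauses of $H$. Finally, $h(\bigsqcap_vg)$ and $h(\Box_v\,g)$ are the joins of the $h(g(v))$ under the respective clauses of $H$, and these are elementary by Lemma 5.2. ∎

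## 6 Parallel composition is not definable

We first show that laws (D) and (U) force a definable operator to be the branching of two monotone quantifiers, in the sense of Barwise [3].

**Lemma 6.1.** *Suppose a closed correct term of type $T\alpha\times T\alpha\to T(\alpha\times\alpha)$ denotes a parallel operator $\otimes$ in a full frame. Then, for choice terms $P$ and $Q$,*
$$R\models P\otimes Q\quad\text{iff}\quad L\times L'\subseteq R\ \text{ for some }L\models P\text{ and }L'\models Q .$$

*Proof.* Applying Lemma 2.3 to the graph of a function $f$ gives naturality:
$$T(f\times f)(P\otimes Q)=Tf(P)\otimes Tf(Q).$$
By (D), we may assume $P=\Box L$ and $Q=\Box L'$, with $L$ and $L'$ nonempty. By naturality we may assume that they are disjoint. We must show that $R\models P\otimes Q$ iff $L\times L'\subseteq R$.

Let $f$ send $L$, $L'$ and all other elements to three distinct points $x_0,y_0,z_0$ respectively. By (U), $T(f\times f)(P\otimes Q)=\eta(x_0,y_0)$. So $|P\otimes Q|\subseteq L\times L'$, which gives the implication from right to left.

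Conversely, suppose $R\models P\otimes Q$. We may assume $R\subseteq L\times L'$. Take $x\in L$ and $x'\notin L\cup L'$, and put $P'=P\,\Box\,\eta x'$. By Lemma 2.1, $\eta x\sqcap P'=\eta x\sqcap P'\sqcap P$. So, by (D), either $R\models\eta x\otimes Q$ or $R\models P'\otimes Q$.

In the second case, collapsing $L'$ to one of its points $y$ gives $L\times\{y\}\models P'\otimes\eta y$. This contradicts (U), since $x'\notin L$. So the first case holds, and (U) gives $\{x\}\times L'\subseteq R$. ∎

**Theorem 6.2.** *Over $\mathrm{CSP}(\Box)$, no closed correct term of type $T\alpha\times T\alpha\to T(\alpha\times\alpha)$ denotes a parallel operator.*

*Proof.* Suppose one does. Write $2$ for $1+1$, and substitute $\alpha\times2$ for $\alpha$. Since $\mathsf{At}\times2$ is countably infinite, the resulting term is correct, and its denotation $\otimes$ satisfies the conclusion of Lemma 6.1. Put
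$$P_V=\Box_{v\in V}\,\big(\eta(v,0)\sqcap\eta(v,1)\big).$$
A set satisfies $P_V$ iff it contains the graph of a function $V\to2$. So, for $R\subseteq(V\times2)^2$,
$$R\models P_V\otimes P_V\quad\text{iff}\quad\exists f,g:V\to2.\ \ \forall u,v\in V.\ \ ((u,fu),(v,gv))\in R.\tag{6}$$

On the other hand, by Lemma 3.1, $P_V\otimes P_V$ is a uniform $1$-family. By Theorem 5.3 it is given by a formula. The returned values in that formula have the form $((v_j,\epsilon),(v_{j'},\epsilon'))$, with $\epsilon$ and $\epsilon'$ constant.

Read $\sqcap,\Box,\bigsqcap_v,\Box_v$ as $\lor,\land,\exists,\forall$, read $\mathtt{Stop}$ and prefixed subformulas as true, and quantify the one free variable existentially. We obtain a single first-order sentence that expresses (6) over every finite nonempty $V$, with $R$ regarded as four binary relations on $V$.

Given a graph $(V,E)$, let $R$ consist of the pairs $((u,\epsilon),(v,\epsilon'))$ such that
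$$(u=v\Rightarrow\epsilon=\epsilon')\quad\text{and}\quad(E(u,v)\Rightarrow\epsilon\ne\epsilon').$$
Then (6) says that the graph is $2$-colourable. So $2$-colourability of finite graphs would be first-order definable.

It is not. By Hanf locality [19, Chapter 4], for each first-order sentence and all sufficiently large $n$, the sentence cannot distinguish one cycle of length $4n+2$ from two disjoint cycles of length $2n+1$. Only the first graph is $2$-colourable. ∎

## 7 Changing the constructors

The proof above needs external choices between returned values. In $\mathrm{CSP}(|,\Omega)$ external choice is always guarded by actions, and the obstruction disappears.

We recall this theory from [10, Sections 6 and 7]. For each finite $L\subseteq A$ it has two deterministic choices, $\Box_L$ and $\Box^\Omega_L$, whose arguments are indexed by $L$. The axioms are as follows:

- $\sqcap$ is a semilattice operation with unit $\Omega=\Box^\Omega_\emptyset$.
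- The deterministic choices distribute over $\sqcap$ in each argument.
- If $C$ and $C'$ are deterministic choices of either kind, then $C\sqcap C'=C\sqcap C'\sqcap C''$. Here $C''$ is $C$ with one branch of $C'$ added, merged by $\sqcap$ with any branch of $C$ having the same action.

The free algebra $T'X$ is shown in [10] to consist of the finitary $X$-processes of the stable failures model. Such a process has finitely many traces $w\in A^*$ and terminated traces $wx$, together with a set of failures $(w,W)$. Internal choice is union, and $\Omega$ is least under inclusion. The binary deconstructors are:

- $P\,\Box\,Q$ is the union of $P$ and $Q$, except that failures with empty trace are intersected.
- $P\parallel Q$ has the common traces. It has $w(x,y)$ when $P$ has $wx$ and $Q$ has $wy$, and $(w,W\cup W')$ when $P$ has $(w,W)$ and $Q$ has $(w,W')$.
- $P\mathbin{|\!|\!|}Q$ has each interleaving $w$ of a trace $u$ of $P$ and a trace $v$ of $Q$. It has $w(x,y)$ when they have $ux$ and $vy$, and $(w,W)$ when they have $(u,W)$ and $(v,W)$.

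Each preserves $\sqcap$ in each argument.

Write $a\cdot P$ for $\Box^\Omega_{\{a\}}(P)$, and $[L]$ for $\Box_L(\Omega,\dots,\Omega)$. Then
$$\Box_L^\Omega(P_a)_a=\bigsqcap_{a\in L}a\cdot P_a,\qquad\Box_L(P_a)_a=[L]\sqcap\bigsqcap_{a\in L}a\cdot P_a,\qquad[L\cup\{b\}]\subseteq[L]\sqcap b\cdot\Omega.\tag{7}$$
So $T'X$ is generated from $\Omega$, the $\eta x$ and the $[L]$ by $\sqcap$ and the maps $a\cdot-$. Below, $C$ is a finite product of powers of free algebras, with $\sqcap$, $\Omega$ and $\subseteq$ taken pointwise. Such carriers are computation types of [24].

**Lemma 7.1.** *Let $f_a:C\to C$ preserve binary $\sqcap$, and let $s_L\in C$ satisfy $s_{L\cup\{b\}}\subseteq s_L\sqcap f_b(\Omega)$. Interpret $\sqcap$ as itself, $\Box_L^\Omega(c_a)_a$ as $\bigsqcap_{a\in L}f_a(c_a)$, and $\Box_L(c_a)_a$ as $s_L\sqcap\bigsqcap_{a\in L}f_a(c_a)$. Then $C$ is a $\mathrm{CSP}(|,\Omega)$-algebra.*

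*Proof.* The first two groups of axioms are immediate. For the third, adding a $b$-branch $y$ to a choice adds $f_b(y)$, and may replace $s_L$ by $s_{L\cup\{b\}}$. Both are already contained in $C\sqcap C'$, since $f_b(\Omega)\subseteq f_b(y)$. ∎

We write $\langle r;f;s\rangle$ for the homomorphism extending $r:X\to C$. The next lemma uses the pairing technique familiar from paramorphisms [22].

**Lemma 7.2.** *Let $h:T'X\to C$, possibly with parameters, preserve binary $\sqcap$ for all values of the parameters. If $h(\Omega)$, $h(\eta x)$, $h([L])$ and $h(a\cdot P)$ are given by correct terms, then so is $h$.*

*Proof.* On $T'X\times C$ put
$$r(x)=(\eta x,h(\eta x)),\qquad f_a(P,c)=(a\cdot P,h(a\cdot P)),\qquad s_L=([L],h([L])).$$
Lemma 7.1 applies, by (7) and the monotonicity of $h$. By induction on $P$, we have $\langle r;f;s\rangle(P)=(P,c)$ for some $c$ with $h(P)=h(\Omega)\sqcap c$. ∎

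**Theorem 7.3.** *Over $\mathrm{CSP}(|,\Omega)$, the operators $\Box$, $\parallel$ and $|\!|\!|$ are definable from handlers, uniformly in $X$ and $Y$. The handlers are correct for all $X$ and $Y$, and have computation types as carriers.*

*Proof.* Lemma 7.2 directly defines the following functions of $Q$:

- the residual $Q/a$ of $Q$ after $a$, taken to be $\Omega$ if $a$ is not a trace;
- $\mathrm{if}_a(Q,R)$, which is $R$ if $a$ is a trace of $Q$, and $\Omega$ otherwise;
- $\mathrm{top}(Q)$, which keeps only the unterminated traces of length at most one and the failures with empty trace;
- $\eta x\parallel Q$ and $[L]\parallel Q$.

For example, $[L]\parallel-$ sends $[K]$ to $[K\cap L]$, sends $b\cdot Q$ to $b\cdot\Omega$ if $b\in L$, and has value $\Omega$ in the other cases.

*External choice.* Apply Lemma 7.2 in each argument. For $G$ and $G'$ of the forms $\Omega$, $\eta x$ or $a\cdot P$, the cases, up to symmetry, are
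$$[K]\,\Box\,[L]=[K\cup L],\qquad[K]\,\Box\,G=G\sqcap\bigsqcap_{a\in K}a\cdot\Omega,\qquad G\,\Box\,G'=G\sqcap G'.$$

*Concurrency.* Take $C=T'Y\to T'(X\times Y)$, with
$$r(x)(Q)=\eta x\parallel Q,\qquad f_a(g)(Q)=\mathrm{if}_a(Q,\ a\cdot g(Q/a)),\qquad s_L(Q)=[L]\parallel Q .$$
Each $f_a$ preserves $\sqcap$ on all of $C$. The definition of $\parallel$ gives $\Omega\parallel Q=\Omega$ and $(a\cdot P)\parallel Q=f_a(P\parallel-)(Q)$. With (7), these give the condition on $s$. They also give $P\parallel Q=\langle r;f;s\rangle(P)(Q)$, by induction on $P$.

*Interleaving.* For $g\in C$ put
$$D(g)(Q)=\bigsqcap_w\,w\cdot g(Q/w),$$
where $w$ ranges over the unterminated traces of $Q$, and prefixes and residuals are iterated. The map $D$ preserves $\sqcap$. It is definable, since
$$D(g)(Q)=g(Q)\sqcap\langle\Omega;f';\Omega\rangle(Q)(Q),\qquad\text{where}\quad f'_b(k)(R)=b\cdot\big(g(R/b)\sqcap k(R/b)\big),$$
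and $f'_b$ preserves $\sqcap$ whatever $g$ may be.

Now let $h=\langle r;f;s\rangle$, with $r$ as before, but with
$$f_a(g)(Q)=a\cdot D(g)(Q),\qquad s_L(Q)=[L]\,\Box\,\mathrm{top}(Q).$$
Lemma 7.1 applies, because $s_{L\cup\{b\}}(Q)$ exceeds $s_L(Q)$ by at most the trace $b$. We claim that $P\mathbin{|\!|\!|}Q=D(hP)(Q)$, by induction on $P$. Both sides preserve $\sqcap$ in $P$, which leaves four cases.

- For $P=\Omega$, both sides consist of the unterminated traces of $Q$.
- For $P=\eta x$, both also contain $w(x,y)$ for each terminated trace $wy$ of $Q$.
- For $P=a\cdot P'$, splitting an interleaving at the first action of $P$ gives $P\mathbin{|\!|\!|}Q=\bigsqcap_ww\cdot a\cdot(P'\mathbin{|\!|\!|}Q/w)$, as required.
- For $P=[L]$, both sides have the traces of $Q$ with at most one action of $L$ inserted. Both have exactly those failures $(w,W)$ of $Q$ for which $W\cap L=\emptyset$. ∎

Relabelling and concealment are homomorphisms over this theory [10]. So all the deconstructors considered there are definable from unary handlers.

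**Synchronisation trees.** The same method applies, more simply, to finite CCS processes modulo strong bisimilarity. Here prefixes obey no equations. So any interpretation of them gives a correct handler, provided $+$ and $\mathtt{NIL}$ are interpreted pointwise. Pairing, as in Lemma 7.2, defines for each function $g$ the solution of
$$e_g(y)=\sum_{y\xrightarrow{b}y'}b.\big(g(y')+e_g(y')\big).$$
Put $D(g)=g+e_g$. Let $h$ be the homomorphism that interprets the prefix $a$ by
$$g\ \mapsto\ \lambda y.\ a.D(g)(y)+\sum_{y\xrightarrow{\bar a}y'}\tau.D(g)(y'),$$
where the sum is again defined by pairing, and is empty if $a=\tau$. The expansion law gives $x\mid y=D(hx)(y)$, by induction on the sum of the depths.

## 8 Discussion

Whether parallel composition is definable from handlers depends on the choice of constructors. Van Glabbeek and Plotkin replaced general external choice by deterministic choice in order to deal with concealment. Theorems 6.2 and 7.3 give a second reason to change the constructors. The original ones admit no polymorphic definition of a parallel operator, however indirect, while the revised ones need nothing beyond unary handlers.

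Theorem 6.2 concerns results of abstract type, as required for the combination of CSP with functional programming. It has no analogue for closed processes in our calculus, where the initial algebra is itself available as a base type.

The obstruction does not come from having two arguments. Consider the unary map on choice terms
$$\mathrm{menus}(P)=\bigsqcap\{\eta(\Box L):L\subseteq|P|,\ L\models P\}\ \in\ TT\alpha .$$
One obtains $P\parallel Q$ from $\mathrm{menus}(P)$ and $\mathrm{menus}(Q)$ by sequencing alone, so no correct term computes $\mathrm{menus}$ either. Yet $\mathrm{menus}$ is injective, and is therefore a homomorphism for suitable choice operations on its image. What is missing is a definable algebra on a whole type. This suggests allowing handlers whose carriers are subsets of types, as a dependently typed setting such as that of [2] might permit.

Two questions remain. The first is whether Theorem 6.2 survives general recursion, with algebras taken in $\omega$-cpos. Our proof does not extend directly, since it relies on formulas being finite. The second is what happens when external choice is replaced by probabilistic choice. The arguments of Sections 3 and 4 use little beyond a semilattice operation and axioms that preserve variables. Equation (5), however, depends on both choices being semilattices, and would need a replacement.
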